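# An exact degree formula for the Poisson semi-center of a Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ooms and Van den Bergh proved that if the Poisson semi-center of a Lie algebra $\mathfrak g$ is a polynomial ring, then the degrees of its generators sum to at most $\frac12(\dim\mathfrak g+\operatorname{ind}\mathfrak g)$. They asked for an exact sum rule in the same generality. We prove one for every finite-dimensional Lie algebra, algebraic or not. It computes the defect in their inequality from the structure constants and determines all cases of equality. We also give a version without any polynomiality or finite generation hypothesis, and we find the necessary and sufficient condition for the Joseph–Shafrir sum rule.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. Let $\mathfrak g$ be a Lie algebra over $k$ with basis $x_1,\dots,x_n$ and index $i$. Put
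$$\ell=\tfrac12(n-i),\qquad c=\tfrac12(n+i),\qquad \tau(x)=\operatorname{tr}\operatorname{ad}x,\qquad S=S(\mathfrak g)=k[\mathfrak g^*].$$
For $\chi\in\mathfrak g^*$ let $S_\chi=\{f\in S:(\operatorname{ad}x)f=\chi(x)f\text{ for all }x\in\mathfrak g\}$. Its nonzero elements $f$ are the *semi-invariants* of weight $\operatorname{wt}f=\chi$. They are *proper* if $\chi\ne0$. The *semi-center* is $A=\bigoplus_\chi S_\chi$, and $Y=S_0$ is the Poisson center. The *truncation* $\mathfrak g_\Lambda$ is the intersection of the kernels of all weights of semi-invariants.

The *content* $\operatorname{cont}(\alpha)$ of a nonzero polynomial differential form or polyvector field is the greatest common divisor of its coefficients. Contents and irreducible polynomials are taken up to nonzero scalars. The Poisson tensor
$$\pi=\sum_{a<b}[x_a,x_b]\,\partial_a\wedge\partial_b$$
has rank $2\ell$. The *fundamental semi-invariant* is $p=\operatorname{cont}(\pi^\ell)$, the gcd of the principal Pfaffians of size $2\ell$. (In [OV] this name is used for $p^2$, so $d(\mathfrak g)=2\deg p$ there.) We write $p_\Lambda$ for the fundamental semi-invariant of $\mathfrak g_\Lambda$.

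### 1.1. Previously known results

* **Ooms and Van den Bergh** [OV, Theorem 1.1] proved that if $A$ is freely generated by homogeneous $f_1,\dots,f_r$, then
$$\sum_j\deg f_j\le c.\tag{1}$$
If moreover there are no proper semi-invariants, then $\sum_j\deg f_j=c-\deg p$ [OV, Proposition 1.4]. They note that this sum rule fails in general, and they ask for a version that holds in the same generality as (1).
* **Joseph and Shafrir** [JS, Theorem 2.2] extended the sum rule to free homogeneous generators of $Y$. They assume that $\operatorname{trdeg}Y=i$, that $\mathfrak g$ is unimodular, and that $p$ is an invariant. They also proved a converse [JS, 5.7], extending [PPY]. See [O2, Theorem 18] and [O1, Theorem 14] for these statements.
* **Joseph** showed that $p_\Lambda$ divides $p$ when $\mathfrak g$ is algebraic. When $\mathfrak g$ is algebraic and $i=0$, he showed that $p/p_\Lambda$ is the product of the distinct irreducible factors of $p$. See [O2, Lemma 8 and Theorem 10(7)]. Other special families are studied in [Y1, §5] and [Y2].

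The proof of (1) applies the sum rule to an auxiliary Lie algebra built recursively from the semi-invariants. It does not relate the defect to $p$. To my knowledge, (1) has remained the best general bound in terms of $\mathfrak g$ itself; compare [O2, Theorem 13].

### 1.2. New results

The general sum rule needs two corrections.

**Isolated weights.** A member of a family of semi-invariants is *isolated* if its weight is not in the $k$-linear span of the weights of the other members. An invariant is never isolated. An irreducible semi-invariant is *globally isolated* if it is isolated in the family of all irreducible semi-invariants, taken up to scalars.

**Jordan decomposition.** Regard endomorphisms of $\mathfrak g$ as derivations of $S$, that is, as linear vector fields on $\mathfrak g^*$. Fix a Cartan subalgebra $\mathfrak h$. For $h\in\mathfrak h$ let $\sigma_h$ be the semisimple part of $\operatorname{ad}h$. These form an abelian Lie algebra $\mathfrak t$ of derivations of $\mathfrak g$. Choose $\sigma_1,\dots,\sigma_\delta\in\mathfrak t$, with $\delta\ge0$ maximal, such that
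$$\Pi=\sigma_1\wedge\dots\wedge\sigma_\delta\wedge\pi^\ell\ne0.$$
Put
$$\hat p=\operatorname{cont}(\Pi),\qquad \hat{\mathfrak g}=\langle\sigma_1,\dots,\sigma_\delta\rangle\ltimes\mathfrak g .$$
Clearly $p\mid\hat p$. With $\iota$ denoting contraction, define the squarefree polynomials
$$q=\prod_{f\mid p,\ \ f\nmid\,\iota_{df}(\pi^\ell/p)}f,\qquad\qquad \hat q=\prod_{f\mid \hat p,\ \ f\nmid\,\iota_{df}(\Pi/\hat p)}f,$$
where $f$ runs over irreducible polynomials. All of these are computed from the structure constants, without knowing $A$.

If $\operatorname{ad}\mathfrak g$ contains the semisimple parts of its elements, for instance if $\mathfrak g$ is algebraic, then $\delta=0$ and all hats can be dropped.

If $A$ is a polynomial ring, its free generators can be chosen to be homogeneous semi-invariants. Indeed, lift a basis of $A_+/A_+^2$ that is homogeneous for both degree and weight. The degrees obtained are those of any homogeneous free generating set.

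**Theorem A.** *Let $\mathfrak g$ be any Lie algebra whose semi-center is freely generated by homogeneous semi-invariants $f_1,\dots,f_r$.*

1. *We have*
$$\sum_{f_j\text{ not isolated}}\deg f_j=c-\deg\hat p,\qquad \sum_{f_j\text{ not isolated}}\operatorname{wt}f_j=\tau-\operatorname{wt}\hat p .$$
2. *The product of the isolated $f_j$ is $\hat q$, and*
$$\boxed{\ \sum_{j=1}^r\deg f_j\;=\;c-\deg(\hat p/\hat q)\;\le\;c-\deg(p/q)\;\le\;c.\ }$$
3. *Equality holds in (1) if and only if, at a general point of every codimension-one component of the singular set of $\hat{\mathfrak g}^*$, the coadjoint stabilizer is isomorphic to $\mathfrak{aff}(1)\oplus k^{\,i-\delta}$.*

Here $\mathfrak{aff}(1)$ is the non-abelian Lie algebra of dimension two, and the singular set is the set of non-regular points.

Theorem A answers the question of Ooms and Van den Bergh. If there are no proper semi-invariants, part 1 is their sum rule. If $i=0$, which is the case of their counterexamples, all generators are isolated and part 1 reads $0=c-\deg p$.

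**Theorem B.** *Let $\mathfrak g$ be any Lie algebra and let $r=\operatorname{trdeg}A$. The ring $A$ need not be finitely generated.*

1. *The product of the globally isolated semi-invariants is $\hat q$.*
2. *For any algebraically independent homogeneous $g_1,\dots,g_r\in A$,*
$$\sum_j\deg g_j=c-\deg(\hat p/\hat q)+\deg\operatorname{cont}(dg_1\wedge\dots\wedge dg_r).$$
*The last term vanishes if and only if $A=k[g_1,\dots,g_r]$.*
3. *We have $p=q\,p_\Lambda$, and $p_\Lambda$ divides $\hat p/\hat q$.*

Part 3 turns Joseph's divisibility into an exact formula and removes the algebraicity hypothesis. For algebraic $\mathfrak g$, the polynomiality criterion in part 2 can also be obtained by combining part 3 with the results of [OV] and [JS] for $\mathfrak g_\Lambda$.

For an additive subgroup $\Gamma\subset\mathfrak g^*$ put $A_\Gamma=\bigoplus_{\chi\in\Gamma}S_\chi$.

**Theorem C.** *Suppose $A_\Gamma$ is freely generated by homogeneous semi-invariants $g_1,\dots,g_s$ whose weights span a space of dimension $s-i+\delta$. Then*
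$$\sum_{g_j\text{ not isolated}}\deg g_j\ \ge\ c-\deg\hat p,$$
*with equality if and only if $\tau-\operatorname{wt}\hat p\in\Gamma$. In that case the weights of the non-isolated $g_j$ sum to $\tau-\operatorname{wt}\hat p$.*

*In particular, if $Y$ is freely generated by $i$ homogeneous elements, then their degrees sum to $c-\deg p$ if and only if $\operatorname{wt}p=\tau$.*

The Joseph–Shafrir theorem is the case $\Gamma=0$, $\operatorname{wt}p=\tau=0$.

**Sources of the method.** The comparison of $\pi^\ell$ with a Jacobian form comes from [OR], [PPY] and [JS]. We replace the Jacobian form by a product of logarithmic forms, as in Darboux's theory of integrability. Working one divisor at a time follows Knop [Kn] and [OV, §5]. The use of Jordan decomposition is suggested by [OV, §3]. Stabilizers of the form $\mathfrak{aff}(1)\oplus(\text{abelian})$ appear in Izosimov's completeness criterion for extended Mishchenko–Fomenko algebras ([Iz]; see also [Ko, §1]).

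## 2. Conventions

Let $K=\operatorname{Frac}S$. We grade tensors by $\deg x_a=\deg dx_a=1$ and $\deg\partial_a=-1$. Thus $\pi$ has degree $-1$, and linear vector fields have degree $0$.

A polynomial tensor is *primitive* if its content is $1$. If $\alpha$ is primitive, $u\in K$, and $u\alpha$ is polynomial, then $u\in S$.

For irreducible $f\in S$ let $O_f$ be the discrete valuation ring $S_{(f)}$. Let $\operatorname{ord}_f\alpha$ be the least order of a coefficient of $\alpha$, with $\operatorname{ord}_f0=\infty$. It can be computed using any $O_f$-basis of the one-forms, or vector fields, with coefficients in $O_f$.

We use three elementary facts.

**(F1)** Factors of semi-invariants are semi-invariants. If $g$ has weight $\chi$, then $\iota_{dg}\pi=\pm g\,\partial_\chi$, where $\partial_\chi=\sum_a\chi(x_a)\partial_a$. Semi-invariants Poisson commute, so $\partial_\chi$ kills $A$. See [OV, §2].

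**(F2)** If a nonzero polynomial tensor $\alpha$ is a common eigenvector of the Lie derivatives $L_D$, $D\in\operatorname{ad}\mathfrak g$, then its content $u$ is a semi-invariant.

Indeed, write $\alpha=u\alpha_0$ and $L_D\alpha=\lambda\alpha$. Then $D(u)\alpha_0=u(\lambda\alpha_0-L_D\alpha_0)$. Hence $u\mid D(u)$, and so $D(u)\in ku$ by degree.

**(F3)** Let $f$ be irreducible, and let $g_2,\dots,g_s\in S$ be algebraically independent modulo $f$. Then $df,dg_2,\dots,dg_s$ is part of a basis of $\bigoplus_aO_f\,dx_a$. In particular $f,g_2,\dots,g_s$ are algebraically independent.

Indeed, let $\kappa=O_f/fO_f$. In characteristic zero we have $df\not\equiv0 \pmod f$, and the $dg_j$ are linearly independent in $\Omega_{\kappa/k}=(\bigoplus_a\kappa\,dx_a)/\kappa\,df$.

## 3. A primitive form and its logarithmic expression

Let $\mathcal F\subset\operatorname{Der}_kK$ be the $K$-span of $\operatorname{ad}\mathfrak g$. It is the image of $\pi$, so it has dimension $2\ell$, and $\pi^\ell$ spans its top exterior power. Therefore $\hat{\mathcal F}=\mathcal F+K\mathfrak t$ has dimension $2\ell+\delta$, and $\Pi$ spans its top exterior power. Define
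$$\omega=\hat p^{-1}\,\iota_\Pi(dx_1\wedge\dots\wedge dx_n).$$
This is a primitive $(i-\delta)$-form. It spans the top exterior power of the annihilator $\hat{\mathcal F}^\perp$.

**Lemma 1.**

(a) *The polynomial $\hat p$ is a homogeneous semi-invariant. The form $\omega$ has degree $c-\deg\hat p$ and weight $\tau-\operatorname{wt}\hat p$.*

(b) *If $g$ is a semi-invariant of weight $\chi$, then $\sigma_hg=\chi(h)g$ for all $h\in\mathfrak h$. Moreover $g$ divides $\iota_{dg}\pi^\ell$ and $\iota_{dg}\Pi$.*

*Proof.* (a) The tensor $\Pi$ is homogeneous of degree $-\ell$, and $n-\ell=c$. We have $L_{\operatorname{ad}x}\pi=0$ and $[\operatorname{ad}x,\sigma_a]=-\operatorname{ad}(\sigma_ax)\in\mathcal F$. Since $\mathcal F\wedge\pi^\ell=0$, it follows that $L_{\operatorname{ad}x}\Pi=0$. Now use (F2) and the fact that the volume form has weight $\tau$.

(b) The Jordan decomposition of $\operatorname{ad}h$ on $\mathfrak g$ induces its Jordan decomposition on each graded piece of $S$. This gives the first claim. The second follows from the first and (F1), because $\iota_{dg}$ is an antiderivation. ∎

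Put $r=\operatorname{trdeg}A$ and $m=\dim\mathfrak g/\mathfrak g_\Lambda$.

**Lemma 2.**

(a) *For every nonzero $a\in A$ we have $aS\cap A=aA$.*

(b) *If semi-invariants $g_1,\dots,g_r$ form a transcendence basis of $A$, then their weights span $\mathfrak g_\Lambda^\perp$.*

(c) *We have $r-m=i-\delta$.*

*Proof.* Let $\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\ne0}\mathfrak g^\alpha$ be the decomposition into generalized weight spaces of $\mathfrak h$. Then $\sigma_h$ acts on $\mathfrak g^\alpha$ by the scalar $\alpha(h)$. Consider the nilpotent endomorphisms
$$\nu_h=\operatorname{ad}h-\sigma_h\quad(h\in\mathfrak h),\qquad \operatorname{ad}x\quad(x\in\mathfrak g^\alpha,\ \alpha\ne0).\tag{2}$$
Let $N\subset GL(\mathfrak g)$ be the connected algebraic group generated by their one-parameter groups. Its Lie algebra $\mathfrak n$ is generated by the elements (2) [Bo, §7]. Since $\operatorname{ad}\mathfrak g+\mathfrak t$ is a Lie algebra, we get
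$$\mathfrak n+\mathfrak t=\operatorname{ad}\mathfrak g+\mathfrak t.\tag{3}$$

We claim that $A=S^N$. The elements (2) kill every semi-invariant, by Lemma 1(b) and by nilpotence respectively. Conversely, $[\sigma_h,\nu_{h'}]=0$ and $[\sigma_h,\operatorname{ad}x]=\alpha(h)\operatorname{ad}x$ for $x\in\mathfrak g^\alpha$. So $S^N$ is $\mathfrak t$-stable and is spanned by $\mathfrak t$-eigenvectors. These are semi-invariants by (3). This proves the claim, and (a) follows.

(b) Put $\chi_j=\operatorname{wt}g_j$. If all $\chi_j(x)=0$, then $\operatorname{ad}x$ kills $k(g_1,\dots,g_r)$. It therefore kills the algebraic extension $\operatorname{Frac}A$, so $x\in\mathfrak g_\Lambda$.

(c) The group $N$ has no nontrivial characters and $S$ is factorial, so $K^N=\operatorname{Frac}A$. By Rosenlicht's theorem [Ro], $\operatorname{trdeg}K^N$ is the codimension of a general $N$-orbit. Hence $\dim_KK\mathfrak n=n-r$.

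Choose $g_j$ as in (b). By dimension, $K\mathfrak n$ is the kernel of the surjection
$$\operatorname{Der}_kK\to K^r,\qquad D\mapsto(Dg_j/g_j)_j .$$
By (3), $\hat{\mathcal F}$ contains this kernel. By Lemma 1(b), the image of $\hat{\mathcal F}$ is the $K$-span of the vectors $(\chi_j(x))_j$ for $x\in\mathfrak g$. This span has dimension $m$. Thus $2\ell+\delta=n-r+m$. ∎

The last paragraph describes $\hat{\mathcal F}$ without reference to $\mathfrak h$. Hence $\delta$, the line $k\omega$, $\deg\hat p$ and $\operatorname{wt}\hat p$ do not depend on our choices.

Now let $g_1,\dots,g_s$ be any algebraically independent semi-invariants. Let $\chi_j$ be their weights, let $\mu$ be the dimension of the span of the $\chi_j$, and let $I$ be the set of indices of isolated members. For $B\subset\{1,\dots,s\}$ write $g_B=\prod_{j\in B}g_j$ and $dg_B=\bigwedge_{j\in B}dg_j$. Call $B$ a *basis* if $(\chi_j)_{j\in B}$ is a basis of the span of the $\chi_j$. Then $I$ is the intersection of all bases.

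Choose $t_1,\dots,t_\mu\in\mathfrak g$ such that the matrix $(\chi_j(t_a))$ has rank $\mu$, and put
$$\beta=g_I^{-1}\,\iota_{\operatorname{ad}t_1}\cdots\iota_{\operatorname{ad}t_\mu}(dg_1\wedge\dots\wedge dg_s)=\sum_{B\text{ basis}}M_B\;g_{B\setminus I}\;dg_{B^c}.\tag{4}$$
Here $M_B\in k^\times$ is, up to sign, the maximal minor of this matrix indexed by $B$. Two properties are immediate from (4).

* The coefficients $M_B\,g_{B\setminus I}$ have no common factor in the polynomial ring $k[g_1,\dots,g_s]$.
* Each term involves every non-isolated $g_j$ exactly once, as $g_j$ or as $dg_j$, and involves no isolated $g_j$.

Call the family *full* if $s-\mu=i-\delta$. By Lemma 2, every transcendence basis of $A$ consisting of semi-invariants is full.

**Lemma 3.** *Always $s-\mu\le i-\delta$. If the family is full, then $\beta=R\omega$ for a semi-invariant $R\in S$, and*
$$\sum_{j\notin I}\chi_j=\tau-\operatorname{wt}\hat p+\operatorname{wt}R.\tag{5}$$
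*If in addition the $g_j$ are homogeneous, then*
$$\sum_{j\notin I}\deg g_j=c-\deg\hat p+\deg R.\tag{6}$$

*Proof.* Let $W$ be the space of those $K$-linear combinations of the $dg_j$ that vanish on all $\operatorname{ad}t_a$. It has dimension $s-\mu$, and $\beta$ spans its top exterior power. The space $W$ is spanned by the forms
$$\sum_j a_j\frac{dg_j}{g_j}\qquad\text{with } a_j\in k,\quad \sum_ja_j\chi_j=0 .$$
These vanish on $\operatorname{ad}\mathfrak g$, and they vanish on $\mathfrak t$ by Lemma 1(b). So $W\subset\hat{\mathcal F}^\perp$, which gives the inequality.

If the family is full, then $W=\hat{\mathcal F}^\perp$, so $\beta=R\omega$ with $R\in K^\times$. Since $\omega$ is primitive, $R=\operatorname{cont}\beta\in S$. By (4), $\beta$ has weight $\sum_{j\notin I}\chi_j$. In the homogeneous case it has degree $\sum_{j\notin I}\deg g_j$. Now apply (F2) and Lemma 1(a). ∎

In particular, $\operatorname{trdeg}Y=i$ forces $\delta=0$. This applies when $i=0$. It also applies when there are no proper semi-invariants, by [OV, Proposition 4.1].

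## 4. Proof of Theorems C and A(1)

The generators in Theorem C form a full family, so (6) gives the inequality. Equality holds if and only if $R$ is constant. If $R$ is constant, then (5) gives the weight identity, and hence $\tau-\operatorname{wt}\hat p\in\Gamma$.

Conversely, assume $\tau-\operatorname{wt}\hat p\in\Gamma$. By (5), $R$ belongs to $T=A_\Gamma=k[g_1,\dots,g_s]$. Suppose that $R$ is not constant, and let $G$ be an irreducible factor of $R$ in $T$. By (F1), $G$ is a semi-invariant, and its weight lies in $\Gamma$.

We have $GS\cap T=GT$. Indeed, if $u\in S$ and $Gu\in T$, then $u\in A$ by Lemma 2(a), and every weight occurring in $u$ lies in $\Gamma-\operatorname{wt}G=\Gamma$. Since $GT$ is prime, it follows that
$$GT=\sqrt{GS}\cap T=\bigcap_f(fS\cap T),$$
where $f$ runs over the irreducible factors of $G$ in $S$. A prime ideal that is a finite intersection of ideals equals one of them. So we may fix $f$ with $fS\cap T=GT$. Then $T_{(G)}\subset O_f$. Write $G=uf^e$ with $e\ge1$ and $f\nmid u$.

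Renumber the generators so that $\partial G/\partial g_1\ne0$. Then $g_2,\dots,g_s$ are algebraically independent modulo $GT$, hence modulo $f$. We have
$$dG=f^{e-1}\theta,\qquad\theta=eu\,df+f\,du .$$
By (F3), the forms $\theta,dg_2,\dots,dg_s$ are part of a basis of $\bigoplus_aO_f\,dx_a$.

Since $\partial G/\partial g_1$ is a unit of $T_{(G)}$, the forms $dG,dg_2,\dots,dg_s$ are a basis of $\bigoplus_jT_{(G)}\,dg_j$. Expand $\beta$ using this basis. The coefficients in (4) have no common factor in $T$, so some coefficient of the new expansion is a unit of $T_{(G)}$, and hence of $O_f$. Substituting $dG=f^{e-1}\theta$ gives
$$\operatorname{ord}_f\beta\le e-1 .$$
But $\beta=R\omega$ and $G\mid R$, so $\operatorname{ord}_f\beta\ge e$. This contradiction shows that $R$ is constant.

The last assertion of Theorem C is the case $\Gamma=0$. There $\delta=0$ by the remark after Lemma 3, and no generator is isolated. Theorem A(1) is the case $\Gamma=\mathfrak g^*$, where the generators form a full family by Lemma 2. ∎

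## 5. Isolated semi-invariants and the total degree

Let $f$ be an irreducible semi-invariant. Call a family $g_1,\dots,g_r$ of irreducible semi-invariants *adapted to $f$* if $g_1=f$ and $g_2,\dots,g_r$ are algebraically independent modulo $f$. By (F3) such a family is a transcendence basis of $A$, so it is full.

**Lemma 4.** *Families adapted to $f$ exist. For any such family, the polynomial $R$ of Lemma 3 is prime to $f$, and the following are equivalent:*

(a) *$f$ is globally isolated;*

(b) *$f$ is isolated in the family;*

(c) *$f\nmid\iota_{df}(\Pi/\hat p)$;*

(d) *$f\mid\hat q$.*

*Proof.* By Lemma 2(a), $A/fA$ embeds in $S/fS$. Elements of $S$ whose images are algebraically independent over $A/fA$ are algebraically independent over $A$. To see this, divide a nontrivial relation by the largest power of $f$ that divides all its coefficients, and reduce modulo $f$. Hence
$$(n-1)-\operatorname{trdeg}(A/fA)\le n-r .$$
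On the other hand, (F3) gives $\operatorname{trdeg}(A/fA)\le r-1$. So $\operatorname{trdeg}(A/fA)=r-1$. Since $A$ is generated by irreducible semi-invariants, adapted families exist.

Fix an adapted family. The forms $dg_1,\dots,dg_r$ are part of an $O_f$-basis, and $g_2,\dots,g_r$ are units of $O_f$. Some basis $B$ satisfies $1\notin B\setminus I$. So (4) gives $\operatorname{ord}_f\beta=0$, that is, $f\nmid R$.

Clearly (a) implies (b). Assume (b), and choose $t\in\mathfrak g$ with $\chi_1(t)=1$ and $\chi_j(t)=0$ for $j\ge2$. Then $\operatorname{ad}t$ induces a derivation of the domain $A/fA$. This derivation kills a transcendence basis, so it is zero. Thus the weight of every irreducible semi-invariant not proportional to $f$ vanishes at $t$. This proves (a).

Up to sign, $\iota_{df}(\Pi/\hat p)$ and $df\wedge\omega$ have the same coefficients. By (4),
$$R\;df\wedge\omega=\sum_{B\ni1}M_B\,g_{B\setminus I}\;df\wedge dg_{B^c}.$$
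If $1\notin I$, every coefficient on the right is divisible by $f$. If $1\in I$, the sum is nonempty and every coefficient in it is a unit of $O_f$. So (b) and (c) are equivalent.

Finally, $f\mid\iota_{df}\Pi$ by Lemma 1(b). So (c) forces $f\mid\hat p$, and (c) is equivalent to (d). ∎

**Proof of Theorem B(1).** Every irreducible factor of $\hat q$ divides $\hat p$, so it is a semi-invariant. Apply Lemma 4. ∎

**Proof of the equalities in Theorem A(2).** Each $f_j$ is irreducible in $A$, hence in $S$ by (F1). By Lemma 2(a), the generators form a family adapted to $f_j$ after renumbering. So $f_j$ is isolated among the generators if and only if it is globally isolated.

The weight of any semi-invariant lies in the span of the weights of the generators. Hence every globally isolated semi-invariant is proportional to a generator. By Theorem B(1), the product of the isolated generators is therefore $\hat q$. Adding $\deg\hat q$ to the formula in Theorem A(1) gives
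$$\sum_j\deg f_j=c-\deg(\hat p/\hat q).\qquad∎$$

**Proof of Theorem B(2).** The differentials of all transcendence bases of $A$ span the same $K$-space. Let $\Omega$ be a primitive form spanning its top exterior power. For each transcendence basis,
$$dg_1\wedge\dots\wedge dg_r=J\,\Omega,$$
where $J$ is the content of the left side. Taking the $g_j$ homogeneous shows that $\Omega$ is homogeneous.

Fix $t_1,\dots,t_m\in\mathfrak g$ whose images form a basis of $\mathfrak g/\mathfrak g_\Lambda$. By Lemma 2(b), we may use them in (4) for every transcendence basis consisting of semi-invariants. Lemma 3 then gives
$$\iota_{\operatorname{ad}t_1}\cdots\iota_{\operatorname{ad}t_m}\Omega=Q\,\omega,\qquad JQ=g_I\,R .$$
Here $Q\in S$ because $\omega$ is primitive, and $Q$ does not depend on the transcendence basis. It is a semi-invariant because it divides $g_IR$.

Let $f$ be an irreducible semi-invariant, and use a family adapted to $f$. Then $f\nmid J$ by (F3), and $f\nmid R$ by Lemma 4. So
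$$\operatorname{ord}_fQ=\operatorname{ord}_fg_I=\operatorname{ord}_f\hat q .$$
Thus $Q=\hat q$ up to a scalar. Comparing degrees gives $\deg\Omega=c-\deg(\hat p/\hat q)$, which is the asserted formula.

If $A=k[g_1,\dots,g_r]$, the degree formula of Theorem A(2) shows that $\deg J=0$. For the converse we use [PPY, Theorem 1.1]: if the differentials of some homogeneous polynomials are linearly independent outside a subset of codimension at least two, then these polynomials generate an algebraically closed subalgebra of $S$. This applies when $J$ is constant. Since $A$ is algebraic over $k[g_1,\dots,g_r]$, the two rings are then equal. ∎

## 6. The truncation

We prove Theorem B(3). It implies the inequalities in Theorem A(2).

Put $P=\pi^\ell/p$. Choose irreducible semi-invariants $g_1,\dots,g_m$ whose weights $\chi_1,\dots,\chi_m$ form a basis of $\mathfrak g_\Lambda^\perp$. Choose $t_a\in\mathfrak g$ with $\chi_b(t_a)=1$ for $a=b$ and $\chi_b(t_a)=0$ otherwise.

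Use the $t_a$ and a basis of $\mathfrak g_\Lambda$ as coordinates. Then $\partial_{\chi_a}=\partial/\partial t_a$. Modulo the ideal generated by these vector fields, $\pi$ equals the Poisson tensor $\pi_\Lambda$ of $\mathfrak g_\Lambda$. So (F1) gives, for $j\ge m$,
$$\iota_{dg_1}\cdots\iota_{dg_m}\pi^j=\pm\frac{j!}{(j-m)!}\;g_1\cdots g_m\;\partial_{\chi_1}\wedge\dots\wedge\partial_{\chi_m}\wedge\pi_\Lambda^{\,j-m}.$$
For $j<m$ the left side is zero.

The left side is nonzero for $j=\ell$, because the $dg_a$ are linearly independent on $\mathcal F$. It is zero for $j=\ell+1$. Hence $m\le\ell$, and $\pi_\Lambda$ has rank $2(\ell-m)$. Taking contents for $j=\ell$ gives
$$p\cdot\operatorname{cont}(\iota_{dg_1}\cdots\iota_{dg_m}P)=g_1\cdots g_m\;p_\Lambda.\tag{7}$$

Let $f\in S$ be irreducible. The module $\mathcal F_f=\mathcal F\cap\bigoplus_aO_f\partial_a$ is a free direct summand of $\bigoplus_aO_f\partial_a$, and $P$ generates its top exterior power. Consider
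$$\phi:\mathcal F_f\to O_f^{\,m},\qquad D\mapsto(Dg_1,\dots,Dg_m).$$
In a basis of $\mathcal F_f$, the coefficients of $\iota_{dg_1}\cdots\iota_{dg_m}P$ are the maximal minors of $\phi$, up to units. So the order at $f$ of the content in (7) is the length of $\operatorname{coker}\phi$. Note that $\phi(\operatorname{ad}t_a)$ is $g_a$ times the $a$-th standard basis vector.

*Suppose $f$ is not a proper semi-invariant.* Then all $g_a$ are units of $O_f$, so $\phi$ is onto and $\operatorname{ord}_fp=\operatorname{ord}_fp_\Lambda$. Also $f\nmid q$. Indeed, if $f\mid p$, then $f$ is an invariant, so $\iota_{df}P=0$.

*Suppose $f$ is a proper semi-invariant.* We may take $g_1=f$. Then $g_2,\dots,g_m$ are units, so
$$\operatorname{coker}\phi\cong O_f/\{Df:D\in\mathcal F_f\}.$$
Its length is $\varepsilon=\operatorname{ord}_f(\iota_{df}P)$. We have $\varepsilon\le1$ because $(\operatorname{ad}t_1)f=f$. By (7),
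$$\operatorname{ord}_fp=\operatorname{ord}_fp_\Lambda+1-\varepsilon .$$
If $\varepsilon=0$, then $f\mid p$, and so $f\mid q$. If $\varepsilon=1$, then $f\nmid q$.

In all cases $\operatorname{ord}_fp=\operatorname{ord}_fp_\Lambda+\operatorname{ord}_fq$. Thus $p=q\,p_\Lambda$.

Now let $f$ be an irreducible factor of $\hat q$ that does not divide $q$. Then $f\mid\iota_{df}P$. This holds by the definition of $q$ if $f\mid p$, and by Lemma 1(b) if $f\nmid p$. Since also $f\mid\sigma_af$, we see that $f$ divides
$$\iota_{df}(\sigma_1\wedge\dots\wedge\sigma_\delta\wedge P)=(\hat p/p)\;\iota_{df}(\Pi/\hat p).$$
Hence $f\mid\hat p/p$. As $\hat q$ is squarefree, it divides $q\hat p/p$. Equivalently, $p/q$ divides $\hat p/\hat q$. ∎

## 7. The case of equality

For $\xi\in\mathfrak g^*$ let $\mathfrak g_\xi$ be its stabilizer, which is the kernel of $\pi(\xi)$.

**Lemma 5.** *Let $f$ be an irreducible factor of $p$, and let $\xi$ be a general point of $\{f=0\}$. Then $f\nmid p/q$ if and only if $\mathfrak g_\xi\cong\mathfrak{aff}(1)\oplus k^{\,i}$.*

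*Proof.* Let $\chi=\operatorname{wt}f$. By (F1),
$$p\;\iota_{df}P=\pm\,\ell f\;\partial_\chi\wedge\pi^{\ell-1}.$$
The condition $f\nmid p/q$ means that $\operatorname{ord}_fp=1$ and $\operatorname{ord}_f(\iota_{df}P)=0$. By the displayed identity, this holds exactly when $\partial_\chi\wedge\pi^{\ell-1}$ is nonzero at $\xi$. Now $\pi^\ell(\xi)=0$, and the image of $\pi(\xi)$ is $\mathfrak g_\xi^\perp$. So the condition is equivalent to
$$\dim\mathfrak g_\xi=i+2\quad\text{and}\quad\chi|_{\mathfrak g_\xi}\ne0.\tag{8}$$

Put $z=df(\xi)\in\mathfrak g$, which is nonzero. For every $x\in\mathfrak g$ we have the identity $\sum_a[x,x_a]\,\partial_af=\chi(x)f$. Evaluating it at $\xi$ gives $z\in\mathfrak g_\xi$. Differentiating it at $\xi$ gives
$$[x,z]=\chi(x)z\qquad\text{for }x\in\mathfrak g_\xi .$$

Near $\xi$, the hypersurface $\{f=0\}$ is smooth and $\pi$ has constant rank on it. So any $x,y\in\mathfrak g_\xi$ extend to local sections $x(\eta),y(\eta)\in\mathfrak g_\eta$ over the hypersurface. Differentiate the identity $\eta([x(\eta),y(\eta)])=0$ at $\xi$ along a tangent vector $v\in z^\perp$. This gives $v([x,y])=0$. Hence $[\mathfrak g_\xi,\mathfrak g_\xi]\subset kz$, and therefore
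$$\operatorname{tr}(\operatorname{ad}x|_{\mathfrak g_\xi})=\chi(x)\qquad\text{for }x\in\mathfrak g_\xi .$$

If $\mathfrak g_\xi\cong\mathfrak{aff}(1)\oplus k^i$, then $\mathfrak g_\xi$ is not unimodular, so (8) holds.

Conversely, assume (8), and choose $x\in\mathfrak g_\xi$ with $\chi(x)=1$. Then $\langle x,z\rangle\cong\mathfrak{aff}(1)$ is an ideal of $\mathfrak g_\xi$. It has trivial center and only inner derivations, so it is a direct summand. The complementary summand is abelian because $[\mathfrak g_\xi,\mathfrak g_\xi]\subset kz$. ∎

**Proof of Theorem A(3).** Let $u_1,\dots,u_\delta$ be the additional coordinates on $\hat{\mathfrak g}^*$. The Poisson tensor of $\hat{\mathfrak g}$ is
$$\hat\pi=\pi+\sum_a\partial_{u_a}\wedge\sigma_a .$$
So $\hat\pi^{\ell+\delta+1}=0$, while $\hat\pi^{\ell+\delta}$ is a nonzero scalar multiple of $\partial_{u_1}\wedge\dots\wedge\partial_{u_\delta}\wedge\Pi$. Thus $\hat{\mathfrak g}$ has index $i-\delta$, and its polynomials $p$ and $q$ are $\hat p$ and $\hat q$. The codimension-one components of its singular set are the zero sets of the irreducible factors of $\hat p$.

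By Theorem A(2), equality in (1) means that no such factor divides $\hat p/\hat q$. Now apply Lemma 5 to $\hat{\mathfrak g}$. ∎

## 8. Examples

**Example 1.** Let $d\ge1$ and $\lambda\in k$. Let $\mathfrak g$ have basis $t,x_1,\dots,x_d,y_1,\dots,y_d,z,w$, with brackets
$$[x_a,y_a]=z,\qquad[t,x_a]=x_a,\qquad[t,z]=z,\qquad[t,w]=\lambda w,$$
and all other brackets zero. Up to a scalar,
$$\pi^{d+1}=z^d\;\partial_t\wedge(z\partial_z+\lambda w\partial_w)\wedge\bigwedge_a(\partial_{x_a}\wedge\partial_{y_a}).$$
So $i=1$ and $c=d+2$. We may take $\mathfrak t=k\operatorname{ad}t$, so $\delta=0$. The nilpotent derivations $\operatorname{ad}z$, $\operatorname{ad}x_a$ and $\operatorname{ad}y_a$ kill $A$, which gives $A=k[z,w]$. The defect in (1) is $d$, so it can be arbitrarily large.

* If $\lambda\ne0$, no generator is isolated, $p=z^d$ and $q=1$.
* If $\lambda=0$, the generator $z$ is isolated, $p=z^{d+1}$ and $q=z$.

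In both cases Theorem A gives the correct sum $c-d=2$.

For $\lambda=-1$ we have $Y=k[zw]$ and $\operatorname{wt}p=\tau\ne0$. The sum rule for $Y$ holds, as Theorem C predicts, although $\mathfrak g$ is not unimodular and $p$ is not an invariant. For $\lambda=-2$ we have $Y=k[z^2w]$ and $\operatorname{wt}p\ne\tau$, and the sum rule for $Y$ fails.

**Example 2.** The Jordan correction cannot be omitted. Consider two Lie algebras $kt\ltimes\langle x,y,z\rangle$, with $\langle x,y,z\rangle$ abelian, $[t,x]=x$ and $[t,y]=y+x$. They differ only in $[t,z]$. Both have $i=2$, $c=3$, $p=1$ and $\delta=1$. In both, $\Pi=\pm\partial_t\wedge\sigma_t\wedge\nu_t$, and $A$ is the kernel of $\nu_t$ on $k[x,y,z]$.

| $[t,z]$ | $\nu_t$ | $A$ | weights at $t$ | nonzero coefficients of $\Pi$, up to sign | $\hat p$ | sum of degrees |
|---|---|---|---|---|---|---|
| $z+y$ | $x\partial_y+y\partial_z$ | $k[x,\ y^2-2xz]$ | $1,2$ | $x^2,\ xy,\ y^2-xz$ | $1$ | $3$ |
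| $2z$ | $x\partial_y$ | $k[x,z]$ | $1,2$ | $x^2,\ 2xz$ | $x$ | $2$ |

No generator is isolated, and in both cases the sum is $c-\deg\hat p$. The two algebras have the same dimension, index, fundamental semi-invariant and weights of generators. So no formula in those data alone can hold in the generality of (1).
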